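\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bbH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{{\bm{\varepsilon}}}
\newcommand{\epsprod}{\varepsilon_1\cdots\varepsilon_n}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\def\st#1#2{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Modular transformations of homological blocks: a short proof]{A short proof of the modular transformation formula for homological blocks of Seifert fibered homology $3$-spheres}
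\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the formula of Matsusaka-Terashima for the $S$-transformation of the homological block of an arbitrary Seifert fibered integral homology $3$-sphere. The proof treats all weights at once and uses only Poisson's summation formula, the value $\Gamma(1/2)=\sqrt{\pi}$, and Cauchy's theorem for one triangle. Together with the known radial limit theorem, it also yields their explicit asymptotic expansion of the Witten-Reshetikhin-Turaev invariants.
\end{abstract}

\maketitle

\section{Introduction}

The homological blocks of Gukov-Pei-Putrov-Vafa~\cite{GPPV} are $q$-series attached to negative definite plumbed $3$-manifolds. For a Seifert fibered integral homology $3$-sphere with $n\geq3$ singular fibers, the block is essentially a sum of false theta functions of weights $k+\frac12$ with $0\le k\le n-3$, and its radial limits are the Witten-Reshetikhin-Turaev (WRT) invariants~\cite{FIMT,AM}. Matsusaka-Terashima~\cite{MT} determined how the block transforms under $\tau\mapsto-1/\tau$: the result is an explicit combination of false theta functions plus an Eichler integral from $0$ to $i\infty$. From this they deduced an explicit asymptotic expansion of the WRT invariants. For earlier results on these asymptotics, see \cite{LR,LZ,Hikami}.

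In this article, we reprove their transformation formula in full (Theorem~\ref{thm:main}) by a much shorter argument. We then derive their asymptotic expansion from it (Theorem~\ref{thm:asymp}).

We know of two earlier routes to such formulas in arbitrary weight. The proof in \cite{MT} starts from the two-variable error function completion of Bringmann-Nazaroglu~\cite{BN}. It transforms the completions for $k=0$ and $k=1$ separately, sends the second variable to a cusp, and reaches higher $k$ by two inductions. The other route writes the series as a Gaussian integral of a meromorphic function and moves the contour across infinitely many poles. It is taken in \cite{AM} and by Han-Li-Sauzin-Sun~\cite{HLSS}, whose results are applied to homological blocks in \cite{AHLMSS}. Its most compact form is Murakami's Poisson summation formula with signature~\cite{Murakami}. On that route the obstruction to modularity arises as an integral of Laplace or Mordell type, and a further identity is needed to turn it into the Eichler integral of \cite{MT}. The proof below needs no completion, no induction, no separation by parity and no residues, and it produces the Eichler integral directly.

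The closest precedent is the case $k=0$. A false theta function of weight $1/2$ is known to be a holomorphic Eichler integral of a theta function of weight $3/2$, so that Eichler's classical device of splitting the path of integration applies. See \cite{BN,BKMN} and \cite[Section 4.5]{CCFR}, and see Lawrence-Zagier~\cite{LZ} for the non-holomorphic prototype. The integral representation for general $k$ is also in \cite{MT}, but for $k>0$ the theta function in it is not modular. What we add is the following observation. If the polynomial coefficient is left on the Fourier side as an unexpanded differential operator, then the automorphy factor is that of weight $3/2$, whatever the degree. This operator commutes with the Eichler integral. It also commutes with the sign function, because the zero frequency does not occur. Hence the argument for $k=0$ proves the general case.

Section~\ref{sec:hb} fixes the definition of the block. Section~\ref{sec:ftf} contains all the analysis needed for the transformation formula, and Section~\ref{sec:dec} all the algebra. The two theorems are deduced in Section~\ref{sec:main}. The elementary Lemmas~\ref{lem:dec}, \ref{lem:vanish} and \ref{lem:mean} are due to \cite{MT}, and Lemma~\ref{lem:limit} is a variant of a result in \cite{LZ}. We prove each of them, so no result of \cite{MT} is assumed.

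\section{Homological blocks}
\label{sec:hb}

Let $\bbH$ be the upper half-plane. For $\tau\in\bbH$ and real $a$ we write $q^a=e^{2\pi ia\tau}$. All square roots are principal.

Fix $n\ge3$, pairwise coprime integers $p_1,\dots,p_n\ge2$ with product $P$, and integers $q_1,\dots,q_n$ with $\sum_jq_j/p_j=1/P$. These data determine a Seifert fibered integral homology $3$-sphere $X=M(p_1/q_1,\dots,p_n/q_n)$. Put $\Theta_0=3-1/P+12\sum_js(q_j,p_j)$, where $s(\cdot,\cdot)$ is the Dedekind sum. The symbol $\eps=(\varepsilon_1,\dots,\varepsilon_n)$ always runs over $\{\pm1\}^n$. We define integers $a_\eps$ and a polynomial $b$ by
\[
 a_\eps=P\Bigl(n-2+\sum_{j=1}^n\frac{\varepsilon_j}{p_j}\Bigr),\qquad
 b(x)=\binom{x+n-3}{n-3}=\frac{(x+1)(x+2)\cdots(x+n-3)}{(n-3)!}.
\]

\begin{defi}
In the normalization of \cite{FIMT,MT}, the \emph{homological block} of $X$ is
\[
 \Phi(q)=\frac{(-1)^nq^{-\Theta_0/4}}{2(q^{1/2}-q^{-1/2})}\,\Psi(q),
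 \qquad\text{where}\quad
 \Psi(q)=\sum_\eps\sum_{m=0}^\infty\epsprod\,b(m)\,q^{\frac{(2Pm+a_\eps)^2}{4P}}.
\]
\end{defi}

The following theorem is used only in Section~\ref{sec:witten}, where it plays the same role as in \cite{MT}. The transformation formula does not depend on it.

\begin{thm}[Fuji-Iwaki-Murakami-Terashima~\cite{FIMT}; see also \cite{AM,AHLMSS}]\label{thm:radial}
Let $K$ be a positive integer and $\tau=1/K+it$. As $t\to0+$, the value $\Phi(q)$ tends to the WRT invariant $\tau_K$ of $X$ at level $K$.
\end{thm}

\section{False theta functions}
\label{sec:ftf}

Let $M$ be a positive integer, $L=\sqrt M\,\Z$ and $L'=\frac1{\sqrt M}\Z$. We put
\[
 g_\tau(x)=e^{\pi i\tau x^2},\qquad h_\tau(x)=xg_\tau(x),\qquad D=\frac{i}{2\pi}\frac{d}{dx}.
\]

\begin{defi}
The \emph{ordinary} and \emph{false theta functions} attached to an integer $k\ge0$ and $\mu\in L'$ are
\[
 \theta_{k,\mu}(\tau)=\sum_{x\in L+\mu}x^kg_\tau(x),\qquad
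 \widetilde\theta_{k,\mu}(\tau)=\sum_{x\in L+\mu}\sgn(x)\,x^kg_\tau(x),
\]
where $\sgn(0)=0$.
\end{defi}

We work with combinations of these of mixed weight. Fix finitely many points $\mu_j\in L'$ and polynomials $Q_j\in\C[x]$ such that
\begin{equation}\label{eq:zero}
 \sum_jQ_j=0,
\end{equation}
and set
\[
 T(\tau)=\sum_j\sum_{x\in L+\mu_j}Q_j(x)h_\tau(x),\qquad
 \widetilde T(\tau)=\sum_j\sum_{x\in L+\mu_j}\sgn(x)Q_j(x)g_\tau(x).
\]

\subsection{Ordinary theta functions}

For $\nu\in L'$, consider the constant coefficient differential operator
\[
 D_\nu=\sum_je^{2\pi i\mu_j\nu}Q_j(D).
\]
Its coefficients are bounded in $\nu$, and \eqref{eq:zero} says that $D_0=0$.

\begin{lem}\label{lem:poisson}
For $w\in\bbH$, we have
\[
 T\Bigl(-\frac1w\Bigr)=-w\sqrt{-iw}\;T^*(w),\qquad\text{where}\quad
 T^*(w)=\frac1{\sqrt M}\sum_{\nu\in L'\setminus\{0\}}(D_\nu h_w)(\nu).
\]
\end{lem}

\begin{proof}
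The Fourier transform $\mathcal Ff(x)=\int_\R f(y)e^{-2\pi ixy}dy$ sends $g_{-1/w}$ to $\sqrt{-iw}\,g_w$ and turns multiplication by $x$ into $D$. Since $Dg_w=-wh_w$, it sends $Q_jh_{-1/w}$ to $-w\sqrt{-iw}\,Q_j(D)h_w$. Now apply Poisson's summation formula
\[
 \sum_{x\in L+\mu_j}f(x)=\frac1{\sqrt M}\sum_{\nu\in L'}e^{2\pi i\mu_j\nu}\mathcal Ff(\nu)
\]
to $f=Q_jh_{-1/w}$ and sum over $j$.
\end{proof}

In both $T(w)$ and $T^*(w)$, only points $x\in L'$ with $x^2\ge1/M$ contribute, and the term at $x$ is bounded by a fixed polynomial in $|x|$ and $|w|$ times $e^{-\pi x^2\Im w}$. Hence there is $c>0$ such that, for each $A>1$,
\begin{equation}\label{eq:decay}
 T(w),\ T^*(w)=O(e^{-c\Im w})\qquad\text{for }\Im w\ge1/A,\ |w|\le A\Im w.
\end{equation}
The same bound holds for the sums of the absolute values of the terms. This justifies the termwise integrations below.

\subsection{The $S$-transformation of false theta functions}

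The next lemma is what allows all weights to be treated together.

\begin{lem}\label{lem:gamma}
Let $E$ be a constant coefficient differential operator in $x$. For $\tau\in\bbH$ and real $x\neq0$,
\[
 \int_0^\infty(Eh_{\tau+it})(x)\,\frac{dt}{\sqrt t}=\sgn(x)\,(Eg_\tau)(x).
\]
\end{lem}

\begin{proof}
For $E=1$ this is the formula $\int_0^\infty e^{-\pi x^2t}t^{-1/2}dt=1/|x|$. Apply $E$ to both sides. Away from $x=0$ the sign is locally constant, and we may differentiate under the integral because the $x$-derivatives of $h_{\tau+it}(x)$ decay exponentially in $t$, locally uniformly in $x$.
\end{proof}

\begin{prop}\label{prop:S}
Let $\tau\in\bbH$ with $\sigma=\sgn(\Re\tau)\ne0$. Then
\[
 \widetilde T\Bigl(-\frac1\tau\Bigr)
 +\sigma\frac{\sqrt{-i\tau}}{\sqrt M}\sum_{\nu\in L'}\sgn(\nu)\,(D_\nu g_\tau)(\nu)
 =-i\int_0^{i\infty}\frac{T(z)}{\sqrt{-i(z+1/\tau)}}\,dz.
\]
\end{prop}

\begin{proof}
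We show that the three terms are the integrals of
\[
 \omega=\frac{-i\,T(z)\,dz}{\sqrt{-i(z+1/\tau)}}
\]
over the three sides of the hyperbolic triangle with vertices $0$, $-1/\tau$, $i\infty$. The branch cut runs vertically down from $-1/\tau$, so it meets the triangle only at that vertex, where the integrand is $O(|z+1/\tau|^{-1/2})$. At the two cusps the integrand decays exponentially within the triangle, by \eqref{eq:decay} and Lemma~\ref{lem:poisson}. Cauchy's theorem therefore gives
\[
 \int_{-1/\tau}^{i\infty}\omega+\int_0^{-1/\tau}\omega=\int_0^{i\infty}\omega .
\]

On the first side put $z=-1/\tau+it$. Lemma~\ref{lem:gamma} with $E=1$ gives
\[
 \int_{-1/\tau}^{i\infty}\omega=\int_0^\infty T\Bigl(-\frac1\tau+it\Bigr)\frac{dt}{\sqrt t}
 =\widetilde T\Bigl(-\frac1\tau\Bigr).
\]

On the second side put $z=-1/w$ with $w=\tau+it$, where $t$ runs from $\infty$ to $0$. Then $-i\,dz=dt/w^2$ and $-i(z+1/\tau)=t/(w\tau)$. Moreover $\sqrt{w\tau}=i\sigma\sqrt{-iw}\sqrt{-i\tau}$, since the right-hand side has square $w\tau$ and positive real part. By Lemma~\ref{lem:poisson},
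\[
 \omega=-w\sqrt{-iw}\;T^*(w)\cdot\frac{i\sigma\sqrt{-iw}\sqrt{-i\tau}}{\sqrt t}\cdot\frac{dt}{w^2}
 =-\sigma\sqrt{-i\tau}\;T^*(\tau+it)\,\frac{dt}{\sqrt t}.
\]
Lemma~\ref{lem:gamma} with $E=D_\nu$ and $x=\nu$ now gives
\[
 \int_0^{-1/\tau}\omega
 =\sigma\sqrt{-i\tau}\int_0^\infty T^*(\tau+it)\,\frac{dt}{\sqrt t}
 =\sigma\frac{\sqrt{-i\tau}}{\sqrt M}\sum_{\nu\in L'}\sgn(\nu)\,(D_\nu g_\tau)(\nu).\qedhere
\]
\end{proof}

To write out the sum over $\nu$, we need only the derivatives of a Gaussian. From now on $k=2\kappa+\iota$ with $\kappa\in\Z_{\ge0}$ and $\iota\in\{0,1\}$. Comparing coefficients of $y^k$ in Taylor's formula
\[
 \sum_{k\ge0}(D^kg_\tau)(x)\frac{y^k}{k!}=g_\tau\Bigl(x+\frac{iy}{2\pi}\Bigr)
 =g_\tau(x)\,e^{-\tau xy}\,e^{\tau y^2/(4\pi i)},
\]
we get
\begin{equation}\label{eq:hermite}
 \frac{(D^kg_\tau)(x)}{g_\tau(x)}=\frac{(-1)^\iota\tau^{\kappa+\iota}}{(2\pi i)^\kappa}
 \sum_{r=0}^\kappa d_{\kappa,\iota,r}\,\tau^rx^{2r+\iota},\qquad
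 d_{\kappa,\iota,r}=\frac{(4\pi i)^r\,k!}{2^\kappa(\kappa-r)!\,(2r+\iota)!}.
\end{equation}

\section{Decomposition of the homological block}
\label{sec:dec}

We now take $M=2P$ and $\mu_\eps=a_\eps/\sqrt{2P}$. Define rational numbers $c_\eps(k)$ and a finite sum $\mathcal P(q)$ by
\begin{gather*}
 b\Bigl(\frac{x-a_\eps}{2P}\Bigr)=\sum_{k=0}^{n-3}c_\eps(k)\,x^k,\\
 \mathcal P(q)=\frac12\sum_\eps\sum_{m\in\Z}
 \bigl(\sgn(m+\tfrac12)-\sgn(2Pm+a_\eps)\bigr)\,\epsprod\,b(m)\,q^{\frac{(2Pm+a_\eps)^2}{4P}},
\end{gather*}
and put $\widehat\Psi(\tau)=\Psi(q)-\mathcal P(q)$.

\begin{rem}
These are the objects with the same names in \cite{MT}. Indeed, the expansion $(n-3)!\,b(x)=\sum_l\st{n-2}{l+1}x^l$ in Stirling numbers of the first kind and the binomial theorem give
\[
 c_\eps(k)=\frac1{(n-3)!}\sum_{l=k}^{n-3}\st{n-2}{l+1}\binom lk\frac{(-a_\eps)^{l-k}}{(2P)^l},
\]
as in \cite{MT}. The modified sign $\sgn_\eps(2Pm+a_\eps)$ used there differs from $\sgn(m+\frac12)$ only for $3-n\le m\le-1$, where $b(m)=0$. The integer $\ell$ used there is the residue of $a_\eps$ modulo $2P$.
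\end{rem}

\begin{lem}\label{lem:dec}
We have
\[
 \widehat\Psi(\tau)=\frac12\sum_\eps\epsprod\sum_{k=0}^{n-3}(2P)^{k/2}c_\eps(k)\,\widetilde\theta_{k,\mu_\eps}(\tau).
\]
\end{lem}

\begin{proof}
The involution $(\eps,m)\mapsto(-\eps,2-n-m)$ negates $2Pm+a_\eps$. It also negates $\epsprod\,b(m)$, because $b(2-n-m)=(-1)^{n-3}b(m)$. As $b(m)=0$ for $2-n<m<0$, the summand of $\Psi(q)$, summed over all $\eps$ and all $m<0$, gives $-\Psi(q)$. Thus the part of $\mathcal P(q)$ containing $\sgn(m+\frac12)$ equals $\Psi(q)$. In the other part, substitute $b(m)=\sum_kc_\eps(k)(2Pm+a_\eps)^k$.
\end{proof}

For $0\le k\le n-3$ and $m\in\Z$, put
\[
 \widetilde C_k(m)=\sum_\eps\epsprod\,c_\eps(k)\,e^{\pi ia_\eps m/P}.
\]

\begin{lem}\label{lem:vanish}
We have $\widetilde C_k(m)=0$ whenever $p_j\mid m$ for at least $n-k-2$ indices $j$. In particular, $\widetilde C_k(0)=0$.
\end{lem}

\begin{proof}
The number $c_\eps(k)$ is a polynomial of degree at most $n-k-3$ in $a_\eps$, and hence in $\varepsilon_1,\dots,\varepsilon_n$. So each of its monomials omits some $\varepsilon_j$ with $p_j\mid m$. Changing the sign of this $\varepsilon_j$ fixes both the monomial and $e^{\pi ia_\eps m/P}$, and it negates $\epsprod$. The monomial therefore contributes zero.
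\end{proof}

\section{Main theorems}
\label{sec:main}

\subsection{The $S$-transformation of the homological block}

For $0\le k\le n-3$ and $0\le r\le\kappa$, put
\begin{align*}
 \widetilde\eta_{k,r}(\tau)&=-\frac12\sum_{m=0}^{2P-1}\widetilde C_k(m)\,\widetilde\theta_{2r+\iota,\frac m{\sqrt{2P}}}(\tau),\\
 \eta_{k+1}(\tau)&=-\frac12\sum_\eps\epsprod\,c_\eps(k)\,\theta_{k+1,\mu_\eps}(\tau).
\end{align*}

\begin{thm}[Matsusaka-Terashima]\label{thm:main}
For $\tau\in\bbH$ with $\Re\tau\ne0$,
\begin{align*}
 \widehat\Psi\Bigl(-\frac1\tau\Bigr)
 &=\sgn(\Re\tau)\sum_{k=0}^{n-3}\frac{(-1)^\iota(-i)^{1/2}(2P)^{\frac{k-1}2}\tau^{\kappa+\iota+\frac12}}{(2\pi i)^\kappa}
 \sum_{r=0}^\kappa d_{\kappa,\iota,r}\,\tau^r\,\widetilde\eta_{k,r}(\tau)\\
 &\quad+i\sum_{k=0}^{n-3}(2P)^{k/2}\int_0^{i\infty}\frac{\eta_{k+1}(z)}{\sqrt{-i(z+1/\tau)}}\,dz.
\end{align*}
\end{thm}

\begin{proof}
For each $k$, take the points $\mu_\eps$ and the polynomials $Q_\eps(x)=\frac12\epsprod\,c_\eps(k)x^k$ in Proposition~\ref{prop:S}. Condition \eqref{eq:zero} holds because $\widetilde C_k(0)=0$, and we have
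\[
 T=-\eta_{k+1},\qquad D_{m/\sqrt{2P}}=\tfrac12\widetilde C_k(m)D^k.
\]
Insert \eqref{eq:hermite} and $\sqrt{-i\tau}=(-i)^{1/2}\tau^{1/2}$, multiply by $(2P)^{k/2}$, and sum over $k$. By Lemma~\ref{lem:dec}, the functions $(2P)^{k/2}\widetilde T$ add up to $\widehat\Psi$.
\end{proof}

\begin{rem}
The displayed definition of $\eta_k$ in \cite{MT} pairs $c_\eps(k)$ with $\theta_{k,\mu_\eps}$. This is a slip in the index. The computation just before it pairs $c_\eps(k)$ with $\theta_{k+1,\mu_\eps}$, as we do, and Theorem~\ref{thm:main} is the identity obtained in that computation.
\end{rem}

\subsection{Witten's asymptotic conjecture}
\label{sec:witten}

Following the strategy of \cite{LZ,MT}, we let $\tau\to-K$ in Theorem~\ref{thm:main}. When $-1/\tau$ approaches $1/K$ vertically, $\tau$ approaches $-K$ along a circle, so we compute limits in a sector. We write $B_s(x)$ for the Bernoulli polynomials.

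\begin{lem}\label{lem:limit}
Let $C\colon\Z\to\C$ have period $M$ and mean value $0$, and let $s\in\Z_{\ge0}$. As $u\to0$ in the sector $|\Re u|\le\Im u$,
\[
 \sum_{m\in\Z}\sgn(m)C(m)m^sg_u(m)\longrightarrow
 -\frac{M^s}{s+1}\sum_{m=1}^M\bigl(C(m)-(-1)^sC(-m)\bigr)B_{s+1}\Bigl(\frac mM\Bigr).
\]
\end{lem}

\begin{proof}
Let $f(u)=\sum_{m\in\Z}C(m)m^sh_u(m)$. This is $M^{(s+1)/2}T(Mu)$ for $\mu_j=j/\sqrt M$ and $Q_j=C(j)x^s$, $1\le j\le M$. By \eqref{eq:decay} and Lemma~\ref{lem:poisson}, $f(u)=O(e^{-c(\Im u+1/\Im u)})$ in the sector for some $c>0$. By Lemma~\ref{lem:gamma}, the series in the statement equals $\int_0^\infty f(u+it)t^{-1/2}dt$. By dominated convergence it tends to $I(0)$, where $I(\lambda)=\int_0^\infty f(it)t^{\lambda-1/2}dt$ is an entire function. For large $\Re\lambda$, termwise integration gives
\[
 I(\lambda)=\frac{\Gamma(\lambda+\frac12)}{\pi^{\lambda+1/2}}\,M^{s-2\lambda}
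 \sum_{m=1}^M\bigl(C(m)-(-1)^sC(-m)\bigr)\,\zeta\Bigl(2\lambda-s,\frac mM\Bigr),
\]
where $\zeta$ is the Hurwitz zeta function. Continue to $\lambda=0$ and use the classical values $\zeta(-s,a)=-B_{s+1}(a)/(s+1)$ for $0<a\le1$.
\end{proof}

\begin{lem}\label{lem:mean}
For $K\in\Z$, the $2P$-periodic function $C_{k,K}(m)=e^{-2\pi iK\frac{m^2}{4P}}\,\widetilde C_k(m)$ has mean value $0$.
\end{lem}

\begin{proof}
Given $\eps$, the Chinese remainder theorem provides an odd integer $v$ with $(v-1)/2\equiv(\varepsilon_j-1)/2\pmod{p_j}$, that is, $v\equiv\varepsilon_j\pmod{2p_j}$, for all $j$. Then $v^2\equiv1\pmod{4P}$ and $va_\eps\equiv a_{(1,\dots,1)}\pmod{2P}$. The substitution $m\mapsto vm$ shows that
\[
 G=\sum_{m\bmod2P}e^{-2\pi iK\frac{m^2}{4P}}e^{\pi ia_\eps m/P}
\]
does not depend on $\eps$. Hence $\sum_{m\bmod 2P}C_{k,K}(m)=G\,\widetilde C_k(0)=0$.
\end{proof}

\begin{thm}[Matsusaka-Terashima]\label{thm:asymp}
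Write $\xi_K^a=e^{2\pi ia/K}$. As $K\to\infty$,
\begin{align*}
 \sqrt{2/K}\,\xi_K^{\Theta_0/4}\sin(\pi/K)\,\tau_K
 &\sim\sum_{m=1}^{2P}e^{-2\pi iK\frac{m^2}{4P}}\sum_{k=0}^{n-3}\sum_{r=0}^\kappa\alpha_{k,r}(m)K^{\kappa+\iota+r}\\
 &\quad+\sum_{r=0}^\infty\beta_rK^{-r-1/2}+\frac{(-1)^n}{2\sqrt2\,i}K^{-1/2}\mathcal P(\xi_K),
\end{align*}
where
\begin{align*}
 \alpha_{k,r}(m)&=\frac{(-1)^{\kappa+r+n+1}\,i^{-1/2}\,(2P)^{\frac{k+2r+\iota-1}2}\,k!}{2^{5/2}(4\pi i)^{\kappa-r}(2r+\iota+1)!\,(\kappa-r)!}
 \bigl(\widetilde C_k(m)-(-1)^k\widetilde C_k(-m)\bigr)B_{2r+\iota+1}\Bigl(\frac m{2P}\Bigr),\\
 \beta_r&=(-1)^n\,i\,\frac{(2r-1)!!\,(-i)^r}{2^{r+3/2}\,r!}\sum_{k=0}^{n-3}(2P)^{k/2}\int_0^\infty\frac{\eta_{k+1}(iy)}{y^{r+1/2}}\,dy.
\end{align*}
\end{thm}

\begin{proof}
In Theorem~\ref{thm:main}, put $-1/\tau=1/K+it$ and let $t\to0+$. By Theorem~\ref{thm:radial}, the left-hand side tends to
\[
 (-1)^n\,4i\,\xi_K^{\Theta_0/4}\sin(\pi/K)\,\tau_K-\mathcal P(\xi_K).
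\]
We have $\tau=-K+u$ with $u=iK^2t/(1+iKt)$, which lies in the sector $|\Re u|\le\Im u$ once $t\le1/K$. Put $s=2r+\iota$. By Lemmas~\ref{lem:limit} and \ref{lem:mean},
\begin{align*}
 \widetilde\eta_{k,r}(\tau)&=-\frac1{2(2P)^{s/2}}\sum_{m\in\Z}\sgn(m)C_{k,K}(m)m^sg_{u/(2P)}(m)\\
 &\longrightarrow\frac{(2P)^{s/2}}{2(s+1)}\sum_{m=1}^{2P}e^{-2\pi iK\frac{m^2}{4P}}
 \bigl(\widetilde C_k(m)-(-1)^k\widetilde C_k(-m)\bigr)B_{s+1}\Bigl(\frac m{2P}\Bigr),
\end{align*}
while the coefficient of $\widetilde\eta_{k,r}(\tau)$ tends to
\[
 \frac{(-1)^{\kappa+r+1}\,i^{1/2}\,(2P)^{\frac{k-1}2}\,k!}{(4\pi i)^{\kappa-r}(\kappa-r)!\,s!}\,K^{\kappa+\iota+r+\frac12}.
\]
By \eqref{eq:decay} and Lemma~\ref{lem:poisson}, $\eta_{k+1}(iy)=O(e^{-c(y+1/y)})$ for some $c>0$. Since $|iy+1/\tau|\ge1/K$, dominated convergence shows that the integral term tends to
\[
 -\sum_{k=0}^{n-3}(2P)^{k/2}\int_0^\infty\frac{\eta_{k+1}(iy)}{\sqrt{y+i/K}}\,dy.
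\]
For each $R\geq1$, Taylor's theorem gives, uniformly in $y>0$,
\[
 \frac1{\sqrt{y+i/K}}=\sum_{r=0}^{R-1}\frac{(2r-1)!!\,(-i)^r}{2^r\,r!\,y^{r+1/2}}K^{-r}+O\bigl(y^{-R-1/2}K^{-R}\bigr),
\]
and the error contributes $O(K^{-R})$ to the integrals. Multiplying the limiting identity by $(-1)^n/(2\sqrt2\,i\sqrt K)$ proves the theorem.
\end{proof}

By Lemma~\ref{lem:vanish}, $\alpha_{k,r}(m)$ can be nonzero only if at most $n-3$ of the $p_j$ divide $m$. For such $m$, the class of $-m^2/(4P)$ modulo $\Z$ is the Chern-Simons invariant of a flat $\SL(2,\C)$-connection on $X$ by \cite[Theorem 1]{AM}. This recovers the $\SL(2,\C)$ version of the asymptotic expansion conjecture obtained in \cite{MT}. The finer statement that only flat $\SU(2)$-connections contribute is proved in \cite{AHLMSS} and is not considered here.

\subsection{An example}

\begin{ex}
Let $n=4$, the first case in which two weights occur. Then $c_\eps(1)=1/(2P)$ and $c_\eps(0)=-\frac12\sum_j\varepsilon_j/p_j$. In terms of $S(y)=\prod_{j=1}^4\sin(\pi y/p_j)$, we find $\widetilde C_1(m)=8S(m)/P$ and $\widetilde C_0(m)=8iS'(m)/\pi$. The two false theta terms in Theorem~\ref{thm:main} combine into a single derivative:
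\begin{align*}
 \widehat\Psi\Bigl(-\frac1\tau\Bigr)
 &=\sgn(\Re\tau)\,\frac8{\pi i}\sqrt{\frac{-i\tau}{2P}}\;
 \sum_{m=1}^\infty\frac d{dy}\Bigl(S(y)\,e^{\frac{\pi i\tau y^2}{2P}}\Bigr)\Big|_{y=m}\\
 &\quad+i\int_0^{i\infty}\frac{\eta_1(z)+\sqrt{2P}\,\eta_2(z)}{\sqrt{-i(z+1/\tau)}}\,dz.
\end{align*}
The $m$-th term vanishes when two of the $p_j$ divide $m$, because $S$ then has a multiple zero at $m$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{AHLMSS}
J.~E. Andersen, L.~Han, Y.~Li, W.~E. Misteg{\aa}rd, D.~Sauzin and S.~Sun,
\emph{A proof of Witten's asymptotic expansion conjecture for WRT invariants of Seifert fibered homology spheres},
arXiv:2510.10678.

\bibitem{AM}
J.~E. Andersen and W.~E. Misteg{\aa}rd,
\emph{Resurgence analysis of quantum invariants of Seifert fibered homology spheres},
J. Lond. Math. Soc. \textbf{105} (2022), 709--764.

\bibitem{BKMN}
K.~Bringmann, J.~Kaszian, A.~Milas and C.~Nazaroglu,
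\emph{Integral representations of rank two false theta functions and their modularity properties},
Res. Math. Sci. \textbf{8} (2021); arXiv:2101.02902.

\bibitem{BN}
K.~Bringmann and C.~Nazaroglu,
\emph{A framework for modular properties of false theta functions},
Res. Math. Sci. \textbf{6} (2019); arXiv:1904.05377.

\bibitem{CCFR}
M.~C.~N. Cheng, I.~Coman, V.~Fantini and C.~Rella,
\emph{Modular resurgent structures for vectors},
arXiv:2608.08902.

\bibitem{FIMT}
H.~Fuji, K.~Iwaki, H.~Murakami and Y.~Terashima,
\emph{Witten-Reshetikhin-Turaev function for a knot in Seifert manifolds},
Comm. Math. Phys. \textbf{386} (2021), 225--251.

\bibitem{GPPV}
S.~Gukov, D.~Pei, P.~Putrov and C.~Vafa,
\emph{BPS spectra and 3-manifold invariants},
J. Knot Theory Ramifications \textbf{29} (2020), 2040003.

\bibitem{HLSS}
L.~Han, Y.~Li, D.~Sauzin and S.~Sun,
\emph{Resurgence and partial theta series},
Funktsional. Anal. i Prilozhen. \textbf{57} (2023), no.~3, 89--112; arXiv:2112.15223.

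\bibitem{Hikami}
K.~Hikami,
\emph{Quantum invariants, modular forms, and lattice points II},
J. Math. Phys. \textbf{47} (2006); arXiv:math/0604091.

\bibitem{LR}
R.~Lawrence and L.~Rozansky,
\emph{Witten-Reshetikhin-Turaev invariants of Seifert manifolds},
Comm. Math. Phys. \textbf{205} (1999), 287--314.

\bibitem{LZ}
R.~Lawrence and D.~Zagier,
\emph{Modular forms and quantum invariants of 3-manifolds},
Asian J. Math. \textbf{3} (1999), 93--107.

\bibitem{MT}
T.~Matsusaka and Y.~Terashima,
\emph{Modular transformations of homological blocks for Seifert fibered homology $3$-spheres},
arXiv:2112.06210.

\bibitem{Murakami}
Y.~Murakami,
\emph{A framework for proving quantum modularity: Application to Witten's asymptotic expansion conjecture},
arXiv:2508.21710.

\end{thebibliography}

\end{document}
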